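\documentclass[12pt]{article}

\usepackage{amsthm,amsmath,amsfonts,amssymb}

\parskip=\medskipamount
\newcommand{\half}{\tfrac12}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\pd}[2]{\frac{\partial #1}{\partial #2}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}

\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{dfn}{Definition}

\begin{document}

\title{Separability of driven cofactor systems by partial fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
{\bf Abstract.} {\small A driven cofactor system is a nonconservative
mechanical system in which a closed subsystem acts on the remaining
degrees of freedom through a potential. Sarlet and Waeyaert proved, in the
Riemannian setting, that the time-dependent Hamilton-Jacobi problem of the
driven part reduces to an autonomous problem of St\"ackel type. We give a
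short, self-contained proof of their theorem. The system carries a pencil
of Liouville forms, and this pencil has a partial fraction expansion in its
parameter. Differentiating the expansion gives one polynomial identity. Its
values at the poles are the separation relations, and its second highest
coefficient contains Hamilton's equations for the driven part.}
\end{quote}

\section{Introduction}

Cofactor systems arose in the study of Newton equations which have a
quadratic first integral although their force need not have a potential.
Rauch-Wojciechowski, Marciniak and Lundmark \cite{RML} treated the plane,
and Lundmark \cite{Lundmark} Euclidean spaces of any dimension. Crampin and
Sarlet \cite{CS} carried the notion over to Riemannian manifolds. There the
integral is built from the cofactor tensor of a special conformal Killing
tensor $J$. After multiplication by $\det J$, the dynamics is Hamiltonian
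for a Poisson structure determined by $J$.

Lundmark and Rauch-Wojciechowski \cite{LW} considered Euclidean cofactor
systems of the triangular form
\[
\ddot y^i=Q^i(y)\quad (1\le i\le m),\qquad
\ddot x^a=-\pd{V}{x^a}(y,x)\quad (1\le a\le n).
\]
Each solution $y(t)$ of the first, driving, equations turns the others into
a time-dependent Hamiltonian system, and they showed how to integrate that
system by separation of variables. Sarlet and Vanbiervliet \cite{SV} gave
an intrinsic definition of such driven systems on Riemannian manifolds and
constructed their $n+1$ quadratic integrals $H_{(1)},\dots,H_{(n+1)}$.

The separability theorem in this generality is due to Sarlet and Waeyaert
\cite{SW}. Let $J_1$ be the driving block of $J$, supposed invertible, and
$P_2$ the projector onto the driven directions. Suppose that the roots
$u^1,\dots,u^n$ of $\det(J-\lambda P_2)$ can replace the $x^a$ as
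coordinates. The theorem provides a time-dependent canonical transformation
$(x,p)\mapsto(u,s)$ which takes the driven Hamiltonian to $H_{(n)}/\det
J_1$. In the new variables the integrals no longer depend on time and form
a St\"ackel system. The full statement consists of
Propositions~\ref{integrals} and~\ref{main} below.

The proof in \cite{SW} is the only one we know for general metrics. It
solves a recursion for the blocks of the cofactor tensors and constructs an
auxiliary cofactor system from a Schur complement of $J$. It then follows
the Hamiltonian through two canonical transformations, the first by a long
covariant computation, and finally invokes the separability criteria of
\cite{Benenti,Crampin}. None of these steps is needed here. The momenta of
\cite{SW} turn out to be the coefficients in the partial fraction expansion
\[
(J+zP_2)^{-1}p=\sum_i\tilde p_i\,dy^i+\sum_a\frac{s_a\,du^a}{z+u^a}.
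\]
The left side is a primitive of the symplectic form associated with
$J+zP_2$. Its exterior derivative therefore displays the equations of
motion in the separation variables, for all $z$ at once, and the theorem
can be read off.

The ingredients have a history. The facts about a single cofactor tensor
come from \cite{CS}, and the pencil and its integrals from \cite{LW,SV}.
The variables $(u,s)$, the eigenform property of the $du^a$, and the use of
$J^{-1}p$ as Darboux momenta for the single tensor $J$ are all in
\cite{SW}, which follows \cite{LW} for the first two. We reprove what we
use. Evaluating a generating polynomial at the roots of a pencil is a
standard way to obtain separation relations in bi-Hamiltonian theory
\cite{FP}. Marciniak and B{\l}aszak \cite{MB} applied it to Euclidean
systems with two nonsingular cofactor tensors, which Rauch-Wojciechowski
and Waksj\"o \cite{RW} later treated by direct computation. Our expansion
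is the counterpart, for a pencil with the singular member $P_2$, of the
Darboux-Nijenhuis normal form used in \cite{FP,MB}. The contribution of
this paper is to obtain that expansion by linear algebra and to deduce the
whole separability theorem from it.

Section~2 gives the definitions and one lemma on cofactor tensors.
Section~3 constructs the integrals. The expansion is derived in Section~4,
the separability theorem is proved in Section~5, and Section~6 contains two
examples.

\section{Preliminaries}

Let $(M,g)$ be a Riemannian manifold with Levi-Civita connection $\nabla$.
All data are smooth and all statements are local on $M$, so we shrink
neighbourhoods without comment. We identify vectors with covectors by means
of $g=\ip{\cdot}{\cdot}$, and put $(\beta\otimes\gamma)X=\ip{\gamma}{X}\beta$.
A force $\mu$ is a 1-form on $M$, and its equations of motion are
$\nabla_{\dot q}\dot q=\mu$. We denote the corresponding vector field on
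$T^*M$ by $\Gamma$ and write $\dot\phi=\Gamma(\phi)$.

A symmetric $(1,1)$ tensor $L$ is a \emph{special conformal Killing tensor}
(scKt) if
\begin{equation}
\nabla_XL=\half(\alpha\otimes X+X\otimes\alpha) \label{sckt}
\end{equation}
for some 1-form $\alpha$, which is then $d\tr L$. Its cofactor tensor
$A=\cof L$ satisfies $AL=(\det L)I$. Put $D_L\mu=d_L\mu+\alpha\wedge\mu$,
where $d_L=i_Ld-di_L$. By \eqref{sckt} we have
$(\nabla_XL)Y-(\nabla_YL)X=\half(\ip{\alpha}{Y}X-\ip{\alpha}{X}Y)$, so that
\begin{equation}
D_L\mu(X,Y)=\ip{\nabla_{LX}\mu}{Y}-\ip{\nabla_{LY}\mu}{X}
+\tfrac32(\alpha\wedge\mu)(X,Y). \label{DL}
\end{equation}

\begin{dfn}
The triple $(g,\mu,J)$ is a cofactor system if $J$ is a nonsingular scKt
and $D_J\mu=0$.
\end{dfn}

\begin{dfn}
A cofactor system is driven if there is a parallel distribution $K$, of
rank $n\ge1$ and corank $m\ge1$, such that $\nabla_X\mu\in K$ for all
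$X\in K$ and $d\mu(K,K)=0$.
\end{dfn}

In \cite{SV,SW}, $K$ is a distribution along $TM\to M$ which is invariant
under vertical derivatives, the dynamical covariant derivative and the
Jacobi endomorphism. The first invariance says that $K$ lives on $M$, and
the second that it is parallel. The third then reduces to $\nabla_X\mu\in
K$, because the Jacobi endomorphism is $X\mapsto-\nabla_X\mu$ plus a
curvature term preserving $K$. Those papers also require the two subsystems
to interact. We shall use neither this requirement nor the invertibility of
$J$.

A parallel distribution splits the metric locally as a product. Thus there
are coordinates $(y^i,x^a)$, with $K$ spanned by the $\partial/\partial
x^a$, in which
\[
g=g_1(y)+g_2(x),\qquad \mu=Q_i(y)\,dy^i-\sum_a\pd{V}{x^a}(y,x)\,dx^a .
\]
Repeated indices $i,j$ are summed, while sums over $a,b$ are always
written. The $y$-equations form the \emph{driving system}. Along one of its
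solutions, the $x$-equations form the \emph{driven system}, whose
Hamiltonian is
\[
h=\half\sum_{a,b}g^{ab}(x)p_ap_b+V(y(t),x).
\]
Let $P_1$ and $P_2$ be the orthogonal projectors onto $K^\perp$ and $K$,
and let $J_1=(J^i_j)$ be the $K^\perp$ block of $J$. Equation \eqref{sckt}
gives $\nabla_aJ^i_j=0$ and $\nabla_bJ^i_a=\half\alpha^ig_{ab}$, and the
latter is symmetric in $a,b$. Hence
\begin{equation}
J_1=J_1(y),\qquad J^i_a=\pd{\psi^i}{x^a} \label{psi}
\end{equation}
for some functions $\psi^i(y,x)$. As in \cite{SW}, we assume throughout
that
\[
\delta:=\det J_1\ne0 .
\]

Write a tangent vector to $T^*M$ at $p$ as $(X,\xi)$, where $X$ is its
projection and $\xi$ is the covariant derivative of $p$ along it. Then
$\Gamma=(p,\mu)$. For a function $\phi$ on $T^*M$, define $\phi_q$ and
$\phi_p$ by $d\phi(X,\xi)=\ip{\phi_q}{X}+\ip{\phi_p}{\xi}$. For any scKt
$L$ put
\begin{equation}
Z^L_\phi=\Big(L\phi_p,\ -L\phi_q+\half\ip{p}{\phi_p}\alpha
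-\half\ip{\alpha}{\phi_p}p\Big),\qquad
\{\phi,\phi'\}_L=Z^L_\phi(\phi'). \label{Z}
\end{equation}
This bracket is skew-symmetric and linear in $L$. It is the Poisson bracket
associated with $L$ in \cite{CS,SW}, written covariantly. The following
lemma is known; we include its proof to keep the argument self-contained.

\begin{lemma}\label{single}
Let $L$ be an invertible scKt, with $\Delta=\det L$ and $A=\cof L$. Let
$\theta_L$ be the 1-form $\ip{L^{-1}p}{dq}$ on $T^*M$.
\begin{enumerate}
\item[(a)] $L\,d\Delta=\Delta\alpha$, and $A\mu$ is closed if and only if
$D_L\mu=0$.
\item[(b)] $Z^L_\phi$ is the unique vector field $Z$ with
$i_Zd\theta_L=-d\phi$.
\item[(c)] If $A\mu=-dW$ and $H=\half\ip{Ap}{p}+W$, then
$Z^L_H=\Delta\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $R=L^{-1}$ and $\eta=R\alpha$. The formulas for the derivative of a
determinant and of an inverse give
\begin{equation}
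d\Delta=\Delta\eta,\qquad
\nabla_XR=-\half(\eta\otimes RX+RX\otimes\eta). \label{dR}
\end{equation}
Therefore
\[
d(R\mu)(X,Y)=\ip{\nabla_X\mu}{RY}-\ip{\nabla_Y\mu}{RX}
+\half(\eta\wedge R\mu)(X,Y).
\]
Since $A=\Delta R$, comparison with \eqref{DL} yields
$d(A\mu)(LX,LY)=\Delta\,D_L\mu(X,Y)$. This proves (a).

The same computation, with $p$ in place of $\mu$, gives
\[
d\theta_L\big((X,\xi),(Y,\zeta)\big)
=\ip{\xi}{RY}-\ip{\zeta}{RX}+\half(\eta\wedge Rp)(X,Y).
\]
So $i_{(X,\xi)}d\theta_L=-d\phi$ means that $RX=\phi_p$ and
$R\xi+\half\ip{\eta}{X}Rp-\half\ip{Rp}{X}\eta=-\phi_q$. The solution is
\eqref{Z}, which proves (b).

Finally, $H_p=Ap$, and \eqref{dR} gives
$H_q=\half\ip{Ap}{p}\eta-\half\ip{\eta}{p}Ap-A\mu$. Thus
$LH_q=\half\ip{p}{H_p}\alpha-\half\ip{\alpha}{H_p}p-\Delta\mu$, and
\eqref{Z} becomes $Z^L_H=(\Delta p,\Delta\mu)$.
\end{proof}

\section{The pencil $J+zP_2$ and its first integrals}

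Being parallel, $P_2$ is a scKt with $\alpha=0$. Its bracket is the
standard Poisson bracket in the variables $(x^a,p_a)$. Moreover,
\eqref{DL} and Definition~2 give $D_{P_2}\mu=d\mu(P_2\,\cdot,P_2\,\cdot)=0$.
By linearity, every member $J+zP_2$ of the pencil is a scKt with
$D_{J+zP_2}\mu=0$.

The determinant $\Delta(z)=\det(J+zP_2)$ is a polynomial in $z$ with
leading term $\delta z^n$. Likewise
\[
A(z)=\cof(J+zP_2)=\sum_{\ell=1}^{n+1}A_{(\ell)}z^{\ell-1},\qquad
A_{(n+1)}=(\cof J_1)\oplus0,
\]
because a minor contains $z^n$ only if it contains the whole $K$ block.
Lemma~\ref{single} applies for all large $z$. An identity which is
polynomial in $z$ and holds for large $z$ holds for every $z$. In
particular, all $A_{(\ell)}\mu$ are closed. Choose functions $W_{(\ell)}$
with $A_{(\ell)}\mu=-dW_{(\ell)}$, and set
\[
H_{(\ell)}=\half\ip{A_{(\ell)}p}{p}+W_{(\ell)},\qquad
H(z)=\sum_{\ell=1}^{n+1}H_{(\ell)}z^{\ell-1}.
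\]

\begin{prop}\label{integrals}
The functions $H_{(1)},\dots,H_{(n+1)}$ are first integrals, and they are
in involution for both $\{\,,\}_J$ and $\{\,,\}_{P_2}$. The last of them,
$E:=H_{(n+1)}$, is a first integral of the driving system alone.
\end{prop}

\begin{proof}
Lemma~\ref{single}(c) says that, for every function $\phi$,
\[
\{H(z),\phi\}_J+z\{H(z),\phi\}_{P_2}=\Delta(z)\,\dot\phi .
\]
The choice $\phi=H(z)$ shows that $H(z)$ is conserved. The choice
$\phi=H(z')$ then gives $\{H(z),H(z')\}_J+z\{H(z),H(z')\}_{P_2}=0$. By
skew-symmetry the same equation holds with the factor $z'$ in place of the
factor $z$, so both brackets vanish. The form of $A_{(n+1)}$, together with
\eqref{psi}, shows that $E$ depends only on $(y^i,p_i)$.
\end{proof}

\section{Partial fractions for the Liouville form}

We now make the remaining assumption of \cite{SW}:
\begin{equation}
\det(J-\lambda P_2)=0\ \text{ has solutions }\ u^1,\dots,u^n\ \text{ with }\
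\det\Big(\pd{u^a}{x^b}\Big)\ne0. \tag{R}\label{R}
\end{equation}
Then $(y,u)$ is a chart, and we take its range to be a box. The $u^a$ are
pairwise distinct on a dense set, so by continuity
\[
\Delta(z)=\delta\prod_b(z+u^b)
\]
everywhere. We abbreviate
\[
\chi_a(z)=\prod_{b\ne a}(z+u^b),\qquad
\pi_a=\chi_a(-u^a)=\prod_{b\ne a}(u^b-u^a),\qquad d_2u^a=P_2\,du^a .
\]
The covectors $J\,dy^i$ and $d_2u^a$ form a basis, since their matrix is
block triangular with invertible diagonal blocks. We can therefore define
linear fibre coordinates $(\tilde p_i,s_a)$ by
\begin{equation}
p=\tilde p_i\,J\,dy^i+\sum_as_a\,d_2u^a . \label{momenta}
\end{equation}
In components,
\begin{equation}
p_j=J^i_j\tilde p_i,\qquad
p_a=J^i_a\tilde p_i+\sum_bs_b\pd{u^b}{x^a}. \label{components}
\end{equation}
These are the momenta used in \cite{SW}. Note that $(y,\tilde p)$ are
coordinates on the phase space of the driving system.

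\begin{lemma}\label{key}
We have $J\,du^a=u^a\,d_2u^a$ and, whenever $\Delta(z)\ne0$,
\begin{equation}
\theta_{J+zP_2}=\tilde p_i\,dy^i+\sum_a\frac{s_a\,du^a}{z+u^a}. \label{pf}
\end{equation}
Consequently, for every $z$,
\begin{equation}
\boxed{\;dH(z)=\Delta(z)\big(\dot y^i\,d\tilde p_i-\dot{\tilde p}_i\,dy^i\big)
+\delta\sum_a\chi_a(z)\big(\dot u^a\,ds_a-\dot s_a\,du^a\big)\;}
\label{master}
\end{equation}
where $d$ is taken at fixed $z$.
\end{lemma}

\begin{proof}
By Lemma~\ref{single}(a), $(J+zP_2)\,d\Delta(z)=\Delta(z)\,d\tr J$. At
$z=-u^a$ this reads $\delta\pi_a(J-u^aP_2)\,du^a=0$. As $\pi_a\ne0$ on a
dense set, the first claim follows. Hence
\[
(J+zP_2)\,dy^i=J\,dy^i,\qquad (J+zP_2)\,du^a=(z+u^a)\,d_2u^a,
\]
and applying $(J+zP_2)^{-1}$ to \eqref{momenta} gives \eqref{pf}. Its
exterior derivative is
\[
d\theta_{J+zP_2}=d\tilde p_i\wedge dy^i+\sum_a\frac{ds_a\wedge du^a}{z+u^a}.
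\]
Now Lemma~\ref{single}(b,c) gives $dH(z)=-\Delta(z)\,i_\Gamma
d\theta_{J+zP_2}$ for large $z$, which is \eqref{master}. Both sides of
\eqref{master} are polynomials in $z$.
\end{proof}

\section{St\"ackel form of the driven system}

It remains to evaluate \eqref{master} at $z=-u^a$ and to take its
coefficient of $z^{n-1}$.

\begin{prop}[the theorem of Sarlet and Waeyaert]\label{main}
Consider a driven cofactor system with $\det J_1\ne0$ which satisfies
\eqref{R}.
\begin{enumerate}
\item[(i)] The $u^a$ are pairwise distinct and are orthogonal coordinates
for $g_2$. There are functions $f_a\ne0$ and $w_a$ of one variable such
that
\begin{equation}
\sum_{\ell=1}^{n}(-u^a)^{\ell-1}H_{(\ell)}
=\half f_a(u^a)s_a^2+w_a(u^a)-(-u^a)^nE,\qquad 1\le a\le n. \label{sep}
\end{equation}
Along any solution of the driving system, $H_{(1)},\dots,H_{(n)}$ are
therefore time-independent functions of $(u,s)$ of St\"ackel form. In
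particular,
\begin{equation}
H_{(n)}=\sum_a\frac{\half f_a(u^a)s_a^2+w_a(u^a)-(-u^a)^nE}
{\prod_{b\ne a}(u^b-u^a)}. \label{Hn}
\end{equation}
\item[(ii)] Along such a solution, $(x^a,p_a)\mapsto(u^a,s_a)$ is the
canonical transformation generated by
\[
F(x,s,t)=\psi^i(y(t),x)\,\tilde p_i(t)+\sum_as_au^a(y(t),x).
\]
It transforms $h$ into $H_{(n)}/\det J_1$, up to an additive function of
$t$ which can be absorbed in $F$.
\item[(iii)] The Hamilton-Jacobi equation of $H_{(n)}/\det J_1$ reduces to
the autonomous one of $H_{(n)}$, and it separates in the coordinates $u^a$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $\Phi_a=H(-u^a)$. By the chain rule, $d\Phi_a$ differs from
$dH(z)|_{z=-u^a}$ by a multiple of $du^a$. At $z=-u^a$, both $\Delta(z)$
and the $\chi_b(z)$ with $b\ne a$ vanish. So \eqref{master} gives
\begin{equation}
d\Phi_a=\delta\pi_a\,\dot u^a\,ds_a+(\text{a multiple of }du^a),
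\label{dPhi}
\end{equation}
and $\Phi_a$ depends on $(u^a,s_a)$ only. Since $\Phi_a$ is a quadratic
form in the momenta plus a function on $M$, it equals $\half
f_a(u^a)s_a^2+w_a(u^a)$. This is \eqref{sep}.

Let $G^{ab}=\ip{d_2u^a}{d_2u^b}$, the inverse of $g_2$ in the coordinates
$u$. As $\ip{J\,dy^i}{du^a}=u^a\ip{dy^i}{d_2u^a}=0$, equation
\eqref{momenta} gives $\dot u^a=\ip{p}{du^a}=\sum_bG^{ab}s_b$. Comparing
the coefficients of $ds_a$ in \eqref{dPhi}, we find
\begin{equation}
f_a(u^a)=\delta\pi_aG^{aa},\qquad \pi_aG^{ab}=0\quad(b\ne a). \label{f}
\end{equation}
Here $G^{aa}>0$. If $\pi_a$ vanished at some point, then so would $f_a$.
Then $\pi_a$ would still vanish after arbitrary small changes of the $u^b$
with $b\ne a$, which is absurd. So the $u^a$ are distinct, $f_a\ne0$, and
$G$ is diagonal.

The matrix on the left of \eqref{sep} is thus an invertible Vandermonde
matrix. Hence \eqref{sep} expresses the $H_{(\ell)}$ through $u$, $s$ and
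$E$ alone, with St\"ackel matrix $(-u^a)^{\ell-1}/f_a(u^a)$, and $E$ is
constant along the driving solution. Lagrange interpolation of
$H(z)-Ez^n$ at the points $-u^a$ gives \eqref{Hn}.

(ii) By \eqref{psi} and \eqref{components}, $\partial F/\partial x^a=p_a$
and $\partial F/\partial s_a=u^a$. The mixed Hessian of $F$ is invertible
by \eqref{R}. So the transformation is canonical, and in the variables
$(u,s)$ the driven system has the Hamiltonian $h+\partial F/\partial t$. On
the other hand, each $\chi_a$ is monic of degree $n-1$. The coefficient of
$z^{n-1}$ in \eqref{master} therefore gives, at fixed $(y,\tilde p)$,
\[
\dot u^a=\frac1\delta\pd{H_{(n)}}{s_a},\qquad
\dot s_a=-\frac1\delta\pd{H_{(n)}}{u^a},
\]
where $\delta=\delta(y(t))$. Thus $h+\partial F/\partial t$ and
$H_{(n)}/\delta$ have the same Hamilton equations, so they differ by a
function of $t$.

(iii) For constants $c=(c_1,\dots,c_n)$, define $S_a(u^a,c)$ by a
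quadrature from
\[
\half f_a(u^a)\Big(\pd{S_a}{u^a}\Big)^2+w_a(u^a)
=(-u^a)^nE+\sum_{\ell=1}^nc_\ell(-u^a)^{\ell-1}.
\]
By \eqref{sep}, the substitution $s_a=\partial S_a/\partial u^a$ gives
$H_{(\ell)}=c_\ell$ for $1\le\ell\le n$. Hence
\[
S=\sum_aS_a(u^a,c)-c_n\int\frac{dt}{\delta(y(t))}
\]
solves $\partial S/\partial t+H_{(n)}(u,\partial S/\partial u)/\delta=0$.
It is a complete integral wherever all $s_a\ne0$, because
$\partial^2S/\partial u^a\partial c_\ell=(-u^a)^{\ell-1}/(f_as_a)$ is an
invertible matrix.
\end{proof}

This completes the proof of the theorem. For comparison, we indicate how to
recover the intrinsic criterion through which separability is established
in \cite[Proposition~5]{SW}. It concerns the Schur complement $\bar
J_2=J_2-J_{21}J_1^{-1}J_{12}$, where $J_2=P_2JP_2$, $J_{12}=P_1JP_2$ and
$J_{21}=P_2JP_1$. For $X\in K$, the four blocks of \eqref{sckt} give
\[
\nabla_X\bar J_2=\half(\bar\alpha\otimes X+X\otimes\bar\alpha),\qquad
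\bar\alpha=P_2\alpha-J_{21}J_1^{-1}P_1\alpha .
\]
So, at fixed $y$, $\bar J_2$ is a scKt for every constant multiple of
$g_2$, and by \eqref{f} the metric of $H_{(n)}$ is such a multiple.
Eliminating $P_1du^a$ from $J\,du^a=u^ad_2u^a$ gives $\bar
J_2\,d_2u^a=u^ad_2u^a$. Lastly, \eqref{master} gives $\partial
H_{(1)}/\partial u^a=\chi_a(0)\,\partial H_{(n)}/\partial u^a$. At $s=0$
this says that the potentials $U_{(\ell)}=H_{(\ell)}|_{s=0}$ satisfy
$(\cof\bar J_2)\,d_2U_{(n)}=d_2U_{(1)}$ at fixed $(y,\tilde p)$, which is
the required condition on the potential.

\section{Examples}

In practice one finds the separated form by computing $H(-u^a)$. Take first
the H\'enon-Heiles type system of \cite[Section~7]{SW},
\[
\ddot y=-c_2y,\qquad \ddot x=-c_1x-\gamma y^2,\qquad
J=\begin{pmatrix}\kappa&-2\gamma y\\-2\gamma y&-4\gamma x\end{pmatrix},
\]
with $\gamma\ne0$ and $\kappa=c_1-4c_2\ne0$. Its integrals are
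$E=\half p_y^2+\half c_2y^2$ and
\[
H_{(1)}=\half\kappa p_x^2+2\gamma yp_xp_y-2\gamma xp_y^2
+\half c_1\kappa x^2+\gamma(c_1-2c_2)xy^2+\half\gamma^2y^4 .
\]
The root is $u=-4\gamma(x+\gamma y^2/\kappa)$, and \eqref{components} gives
$-4\gamma s=p_x+2\gamma yp_y/\kappa$. Completing two squares, we get
\[
H(-u)=H_{(1)}-uE=8\kappa\gamma^2s^2+\frac{c_1\kappa}{32\gamma^2}\,u^2,
\]
in agreement with the result obtained there by two canonical
transformations.

For an example with a curved metric and arbitrary $n$, let the driving
system be geodesic motion on a cone $g_1=dr^2+r^2g_\Sigma$ over any
Riemannian manifold $\Sigma$. Let $g_2$ be Euclidean and
\[
\ddot x^a=-\frac{k\,x^a}{(1+r^2)^2}.
\]
The form $\rho=r\,dr+\sum_ax^a\,dx^a$ satisfies $\nabla\rho=I$. So, for
distinct nonzero constants $e_a$, the tensor
$J=\big(I_m\oplus\operatorname{diag}(e_1,\dots,e_n)\big)+\rho\otimes\rho$
is a scKt, with $\delta=1+r^2$. Put $\Pi(z)=\prod_a(z+e_a)$ and
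$T(z)=\sum_a(x^a)^2/(z+e_a)$. The formulas for a rank one perturbation of a
matrix give
\[
\Delta(z)=\Pi(z)\big(\delta+T(z)\big),\qquad
A(z)\mu=-d\Big(\frac{k\,\Pi(z)T(z)}{2\delta}\Big).
\]
Where all $x^a\ne0$, the roots are given by $T(-u^a)=-\delta$, so they are
elliptic coordinates of the point $x/\sqrt{1+r^2}$. Differentiating this
equation gives $G^{aa}=-4/T'(-u^a)$, while $\delta\pi_a=\Pi(-u^a)T'(-u^a)$.
By \eqref{f}, the separation relations are
\[
H(-u^a)=-\big(2s_a^2+\half k\big)\prod_b(e_b-u^a).
\]

\end{document}
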